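\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Bqt}{\mathbb{B}_{q,t}}
\newcommand{\DBqt}{\mathbb{DB}_{q,t}}
\newcommand{\EHA}{\mathcal{E}_{q,t}}
\newcommand{\Ebar}{\overline{\mathcal{E}}_{q,t}}
\newcommand{\e}{\mathbf{1}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\newword}[1]{\emph{\textbf{#1}}}

\title[The spherical double Dyck path algebra]{A short proof that the spherical double Dyck path algebra is the elliptic Hall algebra}
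\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez, Gorsky and Simental identified the elliptic Hall algebra with the spherical subalgebra of a double $\DBqt$ of the double Dyck path algebra $\Bqt$. We give a short proof of their theorem. One identity and a family of derivations show that the spherical subalgebra of $\Bqt$ is generated in degree one. An elementary action on rational functions reduces injectivity to the shuffle realization of the elliptic Hall algebra. The result for $\DBqt$ then follows by gluing two induced modules.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two algebras over $K=\mathbb{C}(q,t)$ and the theorem of Gonz\'alez, Gorsky and Simental \cite{GGS} that connects them.

The first is the \newword{elliptic Hall algebra} $\EHA$ of Burban and Schiffmann \cite{BS}. We take it in the presentation of \cite{FFJMM,S}, with generators $e_m,f_m,\psi^\pm_m$. The $e_m$ generate its positive half $\EHA^>$.

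The second is the \newword{double Dyck path algebra} $\Bqt$ of Carlsson, Gorsky and Mellit \cite{CGM}, which grew out of the proof of the shuffle conjecture \cite{CM}. It is a quotient of a path algebra with idempotents $\e_k$, $k\ge0$, arrows $d_\pm$ and loops $T_i,z_i$. The double $\DBqt$ of \cite{GGS} has idempotents $\e_k$ for all $k\in\Z$. Its \newword{spherical subalgebra} $\e_0\DBqt\e_0$ contains elements $\psi^\pm_m$ as well as
\begin{equation}\label{eq:ef}
e_m=\e_0d_-z_1^md_+\e_0,\qquad f_m=\e_0d_+z_1^md_-\e_0\qquad(m\in\Z).
\end{equation}

\subsection{The Main Theorem}
Put $\nu=(1-q)(1-t)$, and fix the values of the central elements $\psi_0^\pm$ by setting
\[
\Ebar=\EHA\big/\big(\psi_0^++1,\ \psi_0^-+q^{-1}t^{-1}\big).
\]

\begin{theorem}[{\cite[Theorem 1.4 and Section 5]{GGS}}]\label{thm:main}\leavevmode

a) The assignment $e_m\mapsto e_m$ is an isomorphism $\EHA^>\to\e_0\Bqt\e_0$.

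b) The assignment $\nu e_m\mapsto e_m$, $f_m\mapsto f_m$, $\psi^\pm_m\mapsto\psi^\pm_m$ is an isomorphism $\Ebar\to\e_0\DBqt\e_0$.
\end{theorem}

\begin{remark}
The statement in \cite{GGS} omits the two normalizations in (b), but the definitions there force both. The factor $\nu$ reconciles the constants in \eqref{eq:E ef} and \eqref{eq:DB0}. In $\DBqt$ the elements $\psi_0^\pm$ are by definition the scalars above. In $\EHA$ they are not scalars, since $e_m=f_m=0$, $\psi^\pm(\z)=c$ is a representation for every $c\in K^\times$. The polynomial representation used in \cite{GGS} makes the same specialization. Remark \ref{rem:center} explains how to recover the unspecialized algebra $\EHA$.
\end{remark}

\subsection{The Proof and Earlier Work}
The argument has three steps.

The {\bf first step} checks that the $e_m$ satisfy the relations of $\EHA^>$. These brief computations are essentially those of \cite[Sections 4.2--4.3]{GGS}.

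The {\bf second step}, which is the heart of the theorem, shows that the $e_m$ generate $\e_0\Bqt\e_0$. The proof in \cite{GGS} first reduces to the elements
\[
Y_{m_1,\dots,m_n}=d_-z_1^{m_1}\varphi z_1^{m_2}\cdots\varphi z_1^{m_n}d_+,\qquad \varphi=[d_+,d_-]/(q-1).
\]
It then computes every commutator $[e_k,Y_{m_1,\dots,m_n}]$ and applies a result of Gorsky and Negu\c{t} \cite[Proposition 2.13]{GN}. We keep the reduction, recast as a single recursion (Lemma \ref{lem:recursion}). We also borrow from \cite{GN} the observation that, modulo products, $Y_{m_1,\dots,m_n}$ is determined up to a scalar by $n$ and $\sum m_i$. We need neither the commutator formula nor the result of \cite{GN}. For each $n\ge2$, one identity shows that the single element $Y_{0,\dots,0,1}$ is a sum of products, and derivations carry this fact to all the others. The $Y$'s correspond to Negu\c{t}'s elements \cite{N}; see \cite{DIIP} for recent formulas for the latter in the Carlsson--Mellit algebra.

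The {\bf third step} is injectivity. For this, \cite{GGS} builds a polynomial representation of all of $\DBqt$ from Macdonald polynomials and the theory of calibrated representations, and then quotes the faithfulness of the polynomial representation of $\EHA$. We instead write down an action of $\Bqt$ on rational functions and verify it directly. Part (b) then follows formally from part (a), and no anti-involution is needed.

Apart from textbook facts about affine Hecke algebras, we quote one result without proof: the embedding of $\EHA^>$ in the shuffle algebra (Theorem \ref{thm:shuffle}). It does not involve $\Bqt$. It is used only for injectivity, where it replaces the faithfulness theorem quoted in \cite{GGS}. No result of \cite{GGS} is assumed.

\section{The Elliptic Hall Algebra}

\subsection{Generators and Relations}
Let $g(\z,\w)=(\z-q\w)(\z-t\w)(\z-q^{-1}t^{-1}\w)$ and $\delta(x)=\sum_{n\in\Z}x^n$. The algebra $\EHA$ is generated by $(\psi_0^\pm)^{-1}$ and the coefficients of
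\[
e(\z)=\sum_{m\in\Z}e_m\z^{-m},\qquad f(\z)=\sum_{m\in\Z}f_m\z^{-m},\qquad\psi^\pm(\z)=\sum_{m\ge0}\psi^\pm_m\z^{\mp m}.
\]
All the $\psi^\pm_m$ commute with each other, and
\begin{subequations}
\begin{gather}
g(\z,\w)e(\z)e(\w)=-g(\w,\z)e(\w)e(\z),\qquad[e_0,[e_1,e_{-1}]]=0,\label{eq:E ee}\\
g(\w,\z)f(\z)f(\w)=-g(\z,\w)f(\w)f(\z),\qquad[f_0,[f_1,f_{-1}]]=0,\label{eq:E ff}\\
g(\z,\w)\psi^\pm(\z)e(\w)=-g(\w,\z)e(\w)\psi^\pm(\z),\label{eq:E psi e}\\
g(\w,\z)\psi^\pm(\z)f(\w)=-g(\z,\w)f(\w)\psi^\pm(\z),\label{eq:E psi f}\\
[e(\z),f(\w)]=g(1,1)^{-1}\delta(\z/\w)\big(\psi^+(\w)-\psi^-(\z)\big).\label{eq:E ef}
\end{gather}
\end{subequations}
Inverting $q$ and $t$ turns $g(\z,\w)$ into $-g(\w,\z)$. Thus \eqref{eq:E ff} is \eqref{eq:E ee} for the parameters $q^{-1},t^{-1}$.

Set $\kappa_m=(1-q^m)(1-t^m)(1-(qt)^{-m})$. In $\Ebar$ we replace the $\psi^\pm_m$ by commuting generators $\Delta_j$, $j\in\Z\setminus\{0\}$, defined by
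\begin{equation}\label{eq:psi}
\psi^\pm(\z)=-\frac{1-q^{-1}t^{-1}\z^{-1}}{1-\z^{-1}}\exp\Big[\mp\sum_{m\ge1}\frac{\kappa_m}{m}\Delta_{\pm m}\z^{\mp m}\Big],
\end{equation}
where the fraction is expanded in $\z^{\mp1}$. The expansion of $-g(\w,\z)/g(\z,\w)$ in $\z^{\mp1}$ is $\exp[\mp\sum_{m\ge 1}\frac{\kappa_m}{m}(\w/\z)^{\pm m}]$. Taking the logarithm of conjugation by $\psi^\pm(\z)$ therefore shows that \eqref{eq:E psi e} and \eqref{eq:E psi f} are equivalent to
\begin{equation}\label{eq:Delta ef}
[\Delta_j,e_m]=e_{m+j},\qquad[\Delta_j,f_m]=-f_{m+j}.
\end{equation}
This is standard; compare \cite[Proposition 1.1]{T}.

\subsection{The Positive Half}
As in \cite[Proposition 1.3]{T}, the algebra $\EHA^>$ is presented by the generators $e_m$, the quadratic relation in \eqref{eq:E ee}, and the cubic relations
\begin{equation}\label{eq:serre}
\sum_{\sigma\in\Sg_3}[e_{m_{\sigma(1)}},[e_{m_{\sigma(2)}+1},e_{m_{\sigma(3)}-1}]]=0\qquad(m_1,m_2,m_3\in\Z).
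\end{equation}

\begin{lemma}[{cf.\ \cite[Proposition 1.2]{T}}]\label{lem:serre}
Suppose that elements $e_m$ of an algebra $R$ satisfy \eqref{eq:E ee}, and that $R$ has derivations $\partial_j$, $j\ne0$, with $\partial_je_m=e_{m+j}$. Then $e_m\mapsto e_m$ defines a homomorphism $\EHA^>\to R$.
\end{lemma}

\begin{proof}
Define a linear map $C$ on Laurent polynomials by $C(x_1^ax_2^bx_3^c)=[e_a,[e_{b+1},e_{c-1}]]$. Then $C(1)=0$ and $\partial_jC(h)=C((x_1^j+x_2^j+x_3^j)h)$. These power sums generate the ring of symmetric Laurent polynomials. So $C$ vanishes on that ring, which is \eqref{eq:serre}.
\end{proof}

The next theorem combines results of Schiffmann--Vasserot \cite[Theorem 10.1]{SV} and Schiffmann \cite[Sections 3--4]{S}. For the presentation used here, see \cite[Theorem 7.3]{T}.

\begin{theorem}\label{thm:shuffle}
Let $\zeta(x,y)=g(y,x)/(y-x)^3$. The linear map $\EHA^>\to\bigoplus_{n\ge0}K(x_1,\dots,x_n)$ given by
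\begin{equation}\label{eq:shuffle}
e_{m_1}\cdots e_{m_n}\longmapsto\sum_{\sigma\in\Sg_n}\sigma\Big(x_1^{m_1}\cdots x_n^{m_n}\prod_{i<j}\zeta(x_i,x_j)\Big)
\end{equation}
is well defined and injective.
\end{theorem}

Multiplying $\zeta$ by a nonzero symmetric function $s(x,y)$ multiplies \eqref{eq:shuffle} by $\prod_{i<j}s(x_i,x_j)$. Taking $s=-t(x-y)^2/((x-ty)(y-tx))$, we see that the theorem also holds for
\begin{equation}\label{eq:zeta}
\zeta(x,y)=\frac{x-qty}{q(x-ty)}\cdot\frac{y-qx}{y-x}.
\end{equation}

\section{The Algebra $\Bqt$ and Its Double}

\subsection{Definition of $\Bqt$}
Take the quiver with vertices $k\ge0$, arrows $d_+\colon k\to k+1$ and $d_-\colon k+1\to k$, and, at the vertex $k$, loops $T_1,\dots,T_{k-1}$ and invertible loops $z_1,\dots,z_k$. Paths are composed from right to left, and $\e_k$ is the trivial path at $k$. At the vertices $k\ge1$, and only there, put $\varphi=(d_+d_--d_-d_+)/(q-1)$.

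\begin{definition}
The algebra $\Bqt$ is the path algebra of this quiver modulo the following relations, in which $k$ is the starting vertex. The loops at $k$ satisfy the affine Hecke relations, namely the braid relations for the $T_i$ and
\begin{subequations}
\begin{equation}\label{eq:hecke}
(T_i-1)(T_i+q)=0,\quad T_iz_iT_i=qz_{i+1},\quad z_iz_j=z_jz_i,\quad z_iT_j=T_jz_i\ \ (i\ne j,j+1).
\end{equation}
In addition,
\begin{gather}
d_-z_i=z_id_-\ \ (i<k),\qquad d_-T_i=T_id_-\ \ (i<k-1),\qquad d_-^2T_{k-1}=d_-^2\ \ (k\ge2),\label{eq:d-}\\
d_+z_i=z_{i+1}d_+,\qquad d_+T_i=T_{i+1}d_+,\qquad T_1d_+^2=d_+^2\ \ (k\ge0),\label{eq:d+}\\
q\varphi d_-=d_-\varphi T_{k-1}\ \ (k\ge2),\qquad T_1\varphi d_+=qd_+\varphi\ \ (k\ge1),\label{eq:phi}\\
z_1(qd_+d_--d_-d_+)=qt(d_+d_--d_-d_+)z_k\ \ (k\ge1).\label{eq:qphi}
\end{gather}
\end{subequations}
\end{definition}

We use two standard consequences of \eqref{eq:hecke}. Let $P=K[z_i^{\pm1},z_{i+1}^{\pm1}]$. Then $T_i$ commutes with the symmetric elements of $P$, and $PT_i\subset T_iP+P$.

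\begin{lemma}\label{lem:phi}
The following hold in $\Bqt$.

a) At the vertex $k$, we have $\varphi z_i=z_{i+1}\varphi$ for $i<k$ and $\varphi T_i=T_{i+1}\varphi$ for $i<k-1$.

b) At a vertex $k\ge2$, we have $\varphi^2T_{k-1}=T_1\varphi^2$.

c) In $\e_0\Bqt\e_1$, we have $d_-\varphi^rd_-T_1^{-1}d_+=d_-^2d_+\varphi^r$ for all $r\ge0$.
\end{lemma}

Parts (a) and (b) are known from \cite{CGM,GGS}, and (c) comes from the simplest case of a computation in \cite[Section 5.3]{GGS}.

\begin{proof}
a) By \eqref{eq:d-} and \eqref{eq:d+}, both $d_+d_-$ and $d_-d_+$ satisfy these relations.

b) Subtract the following two consequences of \eqref{eq:phi}:
\begin{align*}
d_+d_-\varphi T_{k-1}&=qd_+\varphi d_-=T_1\varphi d_+d_-,\\
d_-d_+\varphi T_{k-1}&=q^{-1}d_-T_1\varphi d_+T_{k-1}=q^{-1}T_1d_-\varphi T_kd_+=T_1\varphi d_-d_+.
\end{align*}

c) The loop $E=d_-T_1^{-1}d_+$ at the vertex $1$ commutes with $\varphi$, because \eqref{eq:phi} gives $\varphi E=q^{-1}d_-\varphi d_+=E\varphi$. Moreover $d_-E=d_-^2d_+$ by \eqref{eq:d-}.
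\end{proof}

\begin{lemma}\label{lem:der}
The algebra $\Bqt$ has commuting derivations $\partial_j$, $j\ne0$, that kill $\e_k,T_i,z_i,d_-$ and satisfy $\partial_jd_+=z_1^jd_+$. We have $\partial_j\varphi=z_1^j\varphi$ and $\partial_je_m=e_{m+j}$.
\end{lemma}

\begin{proof}
The last two formulas follow from the Leibniz rule and $d_-z_1=z_1d_-$. Apply the Leibniz rule to a defining relation, and move the new powers of $z$ to the left using $d_+z_1=z_2d_+$ and $\varphi z_1=z_2\varphi$. Both sides get multiplied by the same element. This element is $0$, $z_1^j$ or $z_1^j+z_2^j$, according as $d_+$ occurs zero, one or two times in each term. So $\partial_j$ is well defined. The derivations commute because $\partial_i\partial_jd_+=z_1^{i+j}d_+$.
\end{proof}

\subsection{Definition of $\DBqt$}
Let $\B^+=\Bqt$. Let $\B^-$ be $\B_{q^{-1},t^{-1}}$ with each vertex $k$ renamed $-k$ and with the names $d_+$ and $d_-$ exchanged. Then the $f_m$ of \eqref{eq:ef} are the elements $e_m$ of $\B_{q^{-1},t^{-1}}$. Join the two quivers at the vertex $0$, and add loops $\Delta_j$, $j\ne0$, at every vertex.

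\begin{definition}
The algebra $\DBqt$ is the path algebra of the resulting quiver modulo the relations of $\B^+$ and $\B^-$, the relations
\begin{equation}\label{eq:DB Delta}
[\Delta_i,\Delta_j]=0,\qquad[\Delta_j,b]=\pm\partial_jb\quad\text{for each generator $b$ of }\B^\pm,
\end{equation}
and the relation
\begin{equation}\label{eq:DB0}
[e(\z),f(\w)]=(1-q^{-1}t^{-1})^{-1}\delta(\z/\w)\big(\psi^+(\w)-\psi^-(\z)\big).
\end{equation}
Here $e_m,f_m$ are given by \eqref{eq:ef}, and $\psi^\pm(\z)$ is given by \eqref{eq:psi} in terms of the loops $\Delta_j$ at $0$.
\end{definition}

This is the definition in \cite[Section 3.1]{GGS}, where $\Delta_m$ and $\Delta_{-m}$ are called $\Delta_{p_m}$ and $\Delta^*_{p_m}$. Relations that make sense at the vertex $0$ and do not involve $\varphi\e_0$ are imposed there too, which is how they are used in \cite[Section 4]{GGS}.

\subsection{A Representation of $\Bqt$ on Rational Functions}
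For $k\ge0$ let
\[
V_k=\bigoplus_{l\ge0}K(z_1,\dots,z_k,x_1,\dots,x_l)^{\Sg_l},
\]
where $\Sg_l$ permutes the set of variables $X=\{x_1,\dots,x_l\}$. Rational functions of $z_1,\dots,z_k$ act on $V_k$ by multiplication. Let $s_i$ exchange $z_i$ and $z_{i+1}$, and put $\beta(z,x)=\frac{z-qtx}{q(z-tx)}$. For $F\in V_k$ define
\begin{align*}
T_iF&=F+\frac{z_i-qz_{i+1}}{z_i-z_{i+1}}(s_iF-F),\\
(d_+F)(z_1,\dots,z_{k+1};X)&=F(z_2,\dots,z_{k+1};X)\prod_{x\in X}\beta(z_1,x),\\
(d_-F)(z_1,\dots,z_{k-1};X)&=\sum_{x\in X}F(z_1,\dots,z_{k-1},x;X\setminus x)\prod_{y\in X\setminus x}\frac{y-qx}{y-x}.
\end{align*}
The $T_i$ are Demazure--Lusztig operators, and $d_-$ is a Hall--Littlewood symmetrization. The formulas are modelled on the shuffle product and on the fixed point formulas of \cite{CGM}.

\begin{proposition}\label{prop:rep}
These operators make $\bigoplus_kV_k$ a $\Bqt$-module. The vector $e_{m_1}\cdots e_{m_n}\cdot1\in V_0$ is the right-hand side of \eqref{eq:shuffle}, with $\zeta$ as in \eqref{eq:zeta}.
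\end{proposition}

\begin{proof}
The affine Hecke relations for the $T_i$ and $z_i$ are classical \cite{L}. The first two relations in each of \eqref{eq:d-} and \eqref{eq:d+} are immediate, and those for $z_i$ extend to rational functions.

The function $d_+^2F$ is symmetric in $z_1,z_2$, so $T_1d_+^2=d_+^2$. Next, $(T_{k-1}-1)F$ is $z_{k-1}-qz_k$ times a function symmetric in $z_{k-1},z_k$. Hence $d_-^2(T_{k-1}-1)F$ is a sum over ordered pairs $x\ne y$ in $X$, whose summand is $(x-qy)(y-qx)/(y-x)$ times an expression symmetric in $x,y$. This sum vanishes.

Put $\rho(z,x)=z/(z-tx)$, so that $q(\beta-1)=(1-q)\rho$. On $V_k$ with $k\ge1$, the definitions give
\begin{equation}\label{eq:key}
d_+d_-=d_-\beta(z_1,z_{k+1})d_+,\qquad\text{and hence}\qquad q\varphi=-d_-\rho(z_1,z_{k+1})d_+.
\end{equation}
It follows that both sides of \eqref{eq:qphi} equal $t(1-q)\,d_-z_{k+1}\rho(z_1,z_{k+1})d_+$.

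For the first relation in \eqref{eq:phi}, let $a=z_1/((z_1-tz_k)(z_1-tz_{k+1}))$. By \eqref{eq:key},
\[
q^2\varphi d_-=-d_-^2\,a\,(z_1-qtz_{k+1})\,d_+,\qquad qd_-\varphi T_{k-1}=-d_-^2\,a\,(z_1-tz_k)T_k\,d_+.
\]
These agree, because $T_k$ commutes with $a$ and $z_1$, while $z_kT_k=qT_k^{-1}z_{k+1}$ and $d_-^2T_k=d_-^2$.

For the second, let $x=z_{k+2}$ and $b=1/((z_1-tx)(z_2-tx))$. By \eqref{eq:key},
\[
qT_1\varphi d_+=-d_-\,b\,T_1z_1(z_2-tx)\,d_+^2,\qquad q^2d_+\varphi=-d_-\,b\,(z_1-qtx)z_2\,d_+^2.
\]
These agree, because $T_1$ commutes with $z_1z_2$ and $x$, while $T_1z_1=qz_2T_1^{-1}$ and $T_1d_+^2=d_+^2$.

Finally, on $V_0$ we have $(e_mF)(X)=\sum_{x\in X}x^mF(X\setminus x)\prod_{y\in X\setminus x}\zeta(x,y)$. Iterating this formula gives \eqref{eq:shuffle}.
\end{proof}

\section{Verification of the Quadratic and Cubic Relations}

From now on we write $A=\e_0\Bqt\e_0$. This section carries out the first step.

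\begin{proposition}\label{prop:relations}
The elements $e_m\in A$ satisfy \eqref{eq:E ee}.
\end{proposition}

\begin{proof}
For a Laurent polynomial $h=\sum c_{ab}x^ay^b$, put $e[h]=\sum c_{ab}e_ae_b$ and $\langle h\rangle=d_-^2h(z_1,z_2)d_+^2\e_0$. For every $h$ and every symmetric Laurent polynomial $s$, we claim that
\begin{equation}\label{eq:two}
q\,e[(x-ty)h]=\langle(x-qty)h\rangle,\qquad\langle(x-qy)s\rangle=0.
\end{equation}
Indeed, for $k=1$ relation \eqref{eq:qphi} reads $q(z_1d_+d_--td_+d_-z_1)=z_1d_-d_+-qt\,d_-d_+z_1$. Multiplying by $d_-z_1^a$ on the left and by $z_1^bd_+$ on the right gives the first identity. For the second, write $z_1s=qT_1^{-1}z_2sT_1^{-1}$ and absorb the two factors $T_1^{-1}$ into $d_-^2$ and $d_+^2$.

The quadratic relation says that $e[g(x,y)s]=0$ for all symmetric $s$. By \eqref{eq:two},
\[
q\,e[g(x,y)s]=\big\langle(x-qy)\,(x-qty)(x-q^{-1}t^{-1}y)\,s\big\rangle=0,
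\]
since $(x-qty)(x-q^{-1}t^{-1}y)$ is symmetric.

For the cubic relation take $h=x^{-1}+ty^{-1}$. Then $(x-qty)h=t(x-qy)(x^{-1}+y^{-1})+(1-t)(1+qt)$, so \eqref{eq:two} gives
\[
qt\,[e_1,e_{-1}]+q(1-t^2)e_0^2=(1-t)(1+qt)\,d_-^2d_+^2.
\]
It remains to see that $e_0=d_-d_+$ commutes with $d_-^2d_+^2$. Take $r=1$ in Lemma \ref{lem:phi}(c) and multiply by $d_+$ on the right, to get $d_-\varphi d_-d_+^2=d_-^2d_+\varphi d_+$. After expanding $\varphi$ and cancelling the common term $d_-^2d_+d_-d_+^2$, this is the required identity.
\end{proof}

\section{The Spherical Subalgebra}

The second step is the following theorem. We prove it in Sections \ref{sec:recursion} and \ref{sec:generation}, and deduce Theorem \ref{thm:main} in Section \ref{sec:end}.

\begin{theorem}\label{thm:generation}
The algebra $A$ is generated by the elements $e_m$.
\end{theorem}

\subsection{A Recursion}\label{sec:recursion}
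Grade $\Bqt$ by the number of letters $d_-$ in a path. The relations are homogeneous, and $\varphi$ has degree one. Let $M^r_k$ be the degree $r$ part of $\e_0\Bqt\e_k$, and put $M^r=\bigoplus_kM^r_k$. Then $M^0=K\e_0$, and every $M^r$ is stable under right multiplication by $z_i^{\pm1}$, $T_i$ and $d_+$.

\begin{lemma}\label{lem:recursion}
For $r,k\ge1$ we have $M^r_k=\big(M^{r-1}_{k-1}d_-+M^{r-1}_k\varphi\big)K[z_k^{\pm1}]$.
\end{lemma}

\begin{proof}
We use induction on $r$. Let $W_k\subset M^r_k$ be the right-hand side, and put $W_0=M^r_0$. The space $W=\bigoplus_kW_k$ contains $M^{r-1}d_-$. So it suffices to show that $W$ is stable under right multiplication by $z_i^{\pm1}$, $T_i$ and $d_+$.

The loops $z_i^{\pm1}$ with $i<k$ and $T_i$ with $i<k-1$ commute with $z_k$. They pass to the left through $d_-$ and $\varphi$, by \eqref{eq:d-} and Lemma \ref{lem:phi}(a), and are absorbed by $M^{r-1}$. Hence they preserve $W_k$, and so does $z_k^{\pm1}$.

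Clearly $W_1d_+\subset W_0$. For $k\ge2$, the inclusion $W_kd_+\subset W_{k-1}$ follows from
\[
z_kd_+=d_+z_{k-1},\qquad d_-d_+=d_+d_--(q-1)\varphi,\qquad\varphi d_+=qT_1^{-1}d_+\varphi.
\]

Only $T=T_{k-1}$ with $k\ge2$ remains. If $r=1$, then $W_k=0$. If $r\ge2$, the induction hypothesis and the relations $z_{k-1}d_-=d_-z_{k-1}$, $z_k\varphi=\varphi z_{k-1}$ give
\[
W_k=\sum_{v,v'\in\{d_-,\varphi\}}M^{r-2}\,vv'\e_k\,P,\qquad P=K[z_{k-1}^{\pm1},z_k^{\pm1}].
\]
Since $PT\subset TP+P$, we only need $M^{r-2}vv'T\subset W_k$. This follows from
\[
d_-^2T=d_-^2,\qquad d_-\varphi T=q\varphi d_-,\qquad\varphi d_-T=d_-\varphi+(1-q)\varphi d_-,\qquad\varphi^2T=T_1\varphi^2,
\]
where the third identity is the second combined with $T=qT^{-1}+1-q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generation}}\label{sec:generation}
Let $A_n=M^n_0$ and $I=\bigoplus_{n\ge1}A_n$. Write $z=z_1$, and let $\equiv$ denote congruence modulo $I^2$. For $n\ge1$ we have $A_n=M^n_1d_+$. By Lemma \ref{lem:recursion} with $k=1$, the space $A_n$ is spanned modulo $I^2$ by the elements
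\[
d_-z^{m_1}\varphi z^{m_2}\cdots\varphi z^{m_n}d_+.
\]
In particular the $e_m$ span $A_1$. By induction on the degree, it suffices to prove that $A_n\subset I^2$ for $n\ge2$.

Consider a product $d_-w\,d_+$, where $w$ is a word in loops at the vertex $1$. If one of these loops is $d_+d_-$, then the product lies in $I^2$. By the definition of $\varphi$ and by \eqref{eq:qphi}, we may therefore make the substitutions
\begin{equation}\label{eq:rules}
d_-d_+\rightsquigarrow(1-q)\varphi,\qquad z\varphi\rightsquigarrow qt\,\varphi z
\end{equation}
inside $w$ without changing the class modulo $I^2$. Thus $A_n$ is spanned modulo $I^2$ by
\[
\omega_m=d_-\varphi^{n-1}z^md_+\qquad(m\in\Z).
\]

Now take $r=n-2$ in Lemma \ref{lem:phi}(c), and multiply on the right by $qzd_+$. Since $qT_1^{-1}d_+zd_+=qT_1^{-1}z_2d_+^2=z_1T_1d_+^2=z_1d_+^2$, we obtain
\[
d_-\,\varphi^{n-2}z\,(d_-d_+)\,d_+=q\,d_-\,(d_-d_+)\,\varphi^{n-2}z\,d_+.
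\]
By \eqref{eq:rules}, this says that $qt(1-q)\omega_1\equiv q(1-q)\omega_1$. Hence $\omega_1\in I^2$.

The derivations $\partial_j$ preserve $I$, and therefore $I^2$. So for every $j\ne0$,
\[
0\equiv\partial_j\omega_1=\sum_{i=0}^{n-1}d_-\varphi^{n-1-i}z^j\varphi^iz\,d_+\equiv\big(1+(qt)^j+\dots+(qt)^{(n-1)j}\big)\,\omega_{j+1}.
\]
The scalar is nonzero, so every $\omega_m$ lies in $I^2$.\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}\leavevmode

a) Proposition \ref{prop:relations} and Lemmas \ref{lem:der} and \ref{lem:serre} give a homomorphism $\EHA^>\to A$. It is surjective by Theorem \ref{thm:generation}. By Proposition \ref{prop:rep}, its composite with $a\mapsto a\cdot1\in V_0$ is the map \eqref{eq:shuffle}. It is therefore injective, by Theorem \ref{thm:shuffle}.

b) Put $A^\pm=\e_0\B^\pm\e_0$. Everything proved for $A^+$ and the $e_m$ holds, with $q,t$ inverted, for $A^-$ and the $f_m$. Hence \eqref{eq:E ee} and \eqref{eq:E ff} hold in $\e_0\DBqt\e_0$. The relations \eqref{eq:Delta ef} follow from \eqref{eq:DB Delta}. Relation \eqref{eq:DB0} is \eqref{eq:E ef} multiplied by $\nu$. So the stated assignment defines a homomorphism $\Phi\colon\Ebar\to\e_0\DBqt\e_0$.

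\emph{Surjectivity.} Cut a path from $0$ to $0$ at each of its visits to $0$. Every piece is either a loop $\Delta_j$ or a path that stays on one side of $0$. In a piece of the second kind, \eqref{eq:DB Delta} lets us move all the $\Delta_j$ to the right end. Thus $\e_0\DBqt\e_0$ is generated by the $\Delta_j$ and the images of $A^\pm$. By Theorem \ref{thm:generation}, all of these lie in the image of $\Phi$.

\emph{Injectivity.} Write $U=\Ebar$. By part (a) and Lemma \ref{lem:serre}, applied with the derivations $\pm[\Delta_j,-]$, there are homomorphisms $\pi^\pm\colon A^\pm\to U$ with $\pi^+(e_m)=\nu e_m$ and $\pi^-(f_m)=f_m$. They satisfy
\begin{equation}\label{eq:compat}
[\Delta_j,\pi^\pm(a)]=\pm\pi^\pm(\partial_ja)\qquad(a\in A^\pm),
\end{equation}
because this holds on generators. Form the induced $\B^\pm$-modules
\[
N^\pm=\B^\pm\e_0\otimes_{A^\pm}U,\qquad\text{with}\qquad\Delta_j(b\otimes u)=\pm\partial_jb\otimes u+b\otimes\Delta_ju.
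\]
The operators $\Delta_j$ are well defined by \eqref{eq:compat}, and they satisfy \eqref{eq:DB Delta} by Lemma \ref{lem:der}. We have $\e_0N^+=U=\e_0N^-$, and on both copies $\Delta_j$ acts by left multiplication. Identifying the two copies gives a representation
\[
N=\bigoplus_{k<0}\e_kN^-\ \oplus\ U\ \oplus\ \bigoplus_{k>0}\e_kN^+
\]
of the quiver of $\DBqt$. Every relation other than \eqref{eq:DB0} involves only one side of the quiver, and so holds in $N$. On $\e_0N=U$, the elements $e_m,f_m,\psi^\pm_m$ act as left multiplication by $\nu e_m,f_m,\psi^\pm_m$, so \eqref{eq:DB0} holds as well. Hence $N$ is a $\DBqt$-module, and $\Phi(u)\cdot1=u$ for all $u\in U$. Therefore $\Phi$ is injective.\qed

\begin{remark}\label{rem:center}
The values of $\psi_0^\pm$ play no role in the proof. Extend the scalars of the path algebra to $K[c_+^{\pm1},c_-^{\pm1}]$, and replace $\psi^\pm(\z)$ by $c_\pm\psi^\pm(\z)$ in the definition of $\DBqt$. The proof of (b), with $U=\EHA$ and with $c_+,c_-$ acting as the central elements $-\psi_0^+,-qt\psi_0^-$, shows that the spherical subalgebra of this algebra is $\EHA$ itself.
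\end{remark}

\end{document}
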